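\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\let\geq\geqslant
\let\leq\leqslant
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\essinf}{ess\,inf}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathcal P}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{A short proof of the Filonov--Pushnitski asymptotics
for Pauli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filonov and Pushnitski expressed the decay of the small eigenvalues of a
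planar Pauli operator with a compactly supported electric potential through
the norms of orthogonal polynomials. We derive their theorem from two
pointwise inequalities, which come from the mean value property and from
Hadamard's inequality. The argument also determines the eigenvalues of the
underlying Toeplitz operator up to a constant factor, in place of a factor
$e^{o(n)}$.
\end{abstract}

\emph{Keywords:} Pauli operator, Toeplitz operator, Fock space,
orthogonal polynomials, logarithmic capacity

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textbf{1. The Pauli operator and its zero modes.}
We work in the setting of \cite{FP}. Points of the plane are written as
complex numbers, and $dm$ is the area measure. Let the magnetic field be
$B=\Delta\Psi$, where
$$
\Psi(z)=\frac{B_0}{4}\abs{z}^2+\Psi_1(z),\qquad B_0>0,
$$
and $\Psi_1\in L^\infty(\C)$ is real valued. Put
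$\omega=\esssup\Psi_1-\essinf\Psi_1$. The component $h^+$ of the Pauli
operator is the self-adjoint operator in $L^2(\C)$ generated by the form
$4\int\abs{\overline\partial(e^\Psi u)}^2e^{-2\Psi}dm$ on its maximal domain
\cite{ErdosV}. Its kernel and its spectrum satisfy
(see \cite{AharonovC} and \cite[Proposition 1.2]{Raikov})
\begin{gather}
\Ker h^+=\{fe^{-\Psi}\in L^2(\C)\mid f\text{ is entire}\},
\label{ker}
\\
\sigma(h^+)\subset\{0\}\cup[m,\infty),\qquad m=2B_0e^{-2\omega}.
\label{gap}
\end{gather}
We write $P_0$ for the orthogonal projection onto $\Ker h^+$.

\textbf{2. The perturbed operator and earlier results.}
Fix a compactly supported potential $v\geq0$, $v\in L^p(\C)$, $p>1$, which
does not vanish almost everywhere. Such a potential is $h^+$-form compact
(see \cite{AHS} and \cite[Section 1]{FP}), and $h^+\pm v$ are understood as
form sums. Counting multiplicities, we list the eigenvalues of $h^++v$ in
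$(0,m)$ as $\lambda_1^+\geq\lambda_2^+\geq\cdots$, and those of $h^+-v$ in
$(-\infty,0)$ as $\lambda_1^-\leq\lambda_2^-\leq\cdots$.

The leading term $-n\log n$ of $\log(\pm\lambda_n^\pm)$ was found by Raikov
and Warzel \cite{RW} and by Melgaard and Rozenblum \cite{MR} for constant
fields, and by Raikov \cite{Raikov} for variable ones. Filonov and Pushnitski
\cite{FP} identified the next term. For sufficiently regular $v$ their result
is
\begin{equation}
\log(\pm n!\lambda_n^\pm)=n\log(B_0/2)+2n\log\Cp(\supp v)+o(n),
\quad n\to\infty,
\label{cap}
\end{equation}
where $\Cp$ stands for logarithmic capacity. Formulas of this kind were later
obtained for obstacles \cite{PR} and for interactions supported on curves
\cite{BEHL,BBM}.

The difficulty in \eqref{cap} lies in estimating the eigenvalues of the
Toeplitz operator $P_0vP_0$. The only earlier proof of that estimate known to
us is the one in \cite{FP}, which adapts Parfenov's work \cite{Parfenov} on
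widths of classes of entire functions. For the upper bound, it combines the
location of the zeros of orthogonal polynomials with Cauchy integrals over
large circles. For the lower bound, it renorms the Fock space, locates the
zeros of an extremal polynomial for the new norm, and compares the possible
degrees of this polynomial. Both bounds lose a factor $(1+\varepsilon)^n$ and
are proved for large $n$.

We replace all of these steps by the two inequalities \eqref{A} and \eqref{B}
below. Each takes a few lines to prove, holds for every $n$, and needs neither
a small parameter nor any information on zeros. One integration turns each of
them into an eigenvalue bound. From \cite{FP,Parfenov} we keep the variational
scheme, the trial subspace for the upper bound and, up to an exponential
factor, the trial subspace for the lower bound.

\textbf{3. Extremal polynomials.}
Denote by $\P_n$ the set of monic polynomials of degree $n$, and put
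$$
\norm{q}_v^2=\int_\C\abs{q}^2v\,dm,
\qquad
M_n=\min_{q\in\P_n}\norm{q}_v^2>0.
$$
The minimum is attained at the polynomial $p_n\in\P_n$ which is orthogonal in
$L^2(v\,dm)$ to all polynomials of lower degree. Let $d$ be the diameter of
$\supp v$. The choice $q=(z-z_0)^n$ with $z_0\in\supp v$ gives
$M_n\leq d^{2n}\norm{v}_{L^1}$, so the numbers
$$
\rho_+=\limsup_{n\to\infty}M_n^{1/n},
\qquad
\rho_-=\liminf_{n\to\infty}M_n^{1/n}
$$
are finite. From potential theory we need only the classical Fekete--Szeg\H{o}
theorem \cite[Section 5.5]{Ransford}: for every compact set $\Omega\subset\C$,
\begin{equation}
\lim_{n\to\infty}T_n(\Omega)^{1/n}=\Cp\Omega,
\quad\text{where}\quad
T_n(\Omega)=\min_{q\in\P_n}\max_\Omega\abs{q}.
\label{FS}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout the paper,
$$
b=\frac{B_0}2,
\qquad
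\gamma_n=\int_\C\abs{z}^{2n}e^{-b\abs{z}^2}dm(z)=\frac{\pi\,n!}{b^{n+1}},
\qquad
\tau_n=\frac{M_n}{\gamma_n}.
$$

\begin{theorem}\label{th}
Let $\Psi$ and $v$ satisfy the assumptions of the Introduction.

{\rm (i)} There are $k\in\N$ and $C>0$ such that for all large $n$
$$
C^{-1}\tau_{n+k}\leq\lambda_n^+\leq C\tau_{n-1},
\qquad
C^{-1}\tau_{n-1}\leq-\lambda_n^-\leq C\tau_{n-k}.
$$

{\rm (ii)} With the same $k$, as $n\to\infty$,
\begin{gather*}
bM_{n+k}^{1/n}(1+o(1))\leq(n!\lambda_n^+)^{1/n}\leq bM_{n-1}^{1/n}(1+o(1)),
\\
bM_{n-1}^{1/n}(1+o(1))\leq(-n!\lambda_n^-)^{1/n}\leq bM_{n-k}^{1/n}(1+o(1)).
\end{gather*}
Moreover,
$$
\limsup_{n\to\infty}(\pm n!\lambda_n^\pm)^{1/n}=b\rho_+,
\qquad
\liminf_{n\to\infty}(\pm n!\lambda_n^\pm)^{1/n}=b\rho_-.
$$

{\rm (iii)} Suppose that $v\geq c>0$ on a compact set $\Omega$ with Lipschitz
boundary, and $v=0$ outside $\Omega$. Then \eqref{cap} holds.
\end{theorem}

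Parts (ii) and (iii) together are the main theorem of Filonov and Pushnitski
\cite[Theorem 2.1]{FP}. Part (i) is a sharper form of it.

\begin{remark}
Two companion problems are also treated in \cite{FP}. The three-dimensional
one is reduced there to \cite[Lemma 3.1]{FP}, which follows from
Lemma~\ref{lma1} below. We do not discuss the other one, which concerns higher
Landau levels.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\protect\ref{th}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $s_1\geq s_2\geq\cdots$ be the eigenvalues of the compact operator
$P_0vP_0$ on $\Ker h^+$. The new part of the argument is the following
estimate, in which $v\in L^p$ may be weakened to $v\in L^1$.

\begin{lemma}\label{lma1}
For every $n\geq0$,
$$
e^{-2\omega-2bd^2}\,\tau_n\leq s_{n+1}\leq e^{2\omega}\,\tau_n.
$$
\end{lemma}

We prove it in Section~\ref{sec4}. The next two lemmas are standard, and
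\cite{FP} takes them from \cite{Raikov,RW} and from \cite{StahlTotik}
respectively. To keep the paper self-contained, we prove them in
Section~\ref{sec5}.

\begin{lemma}\label{lma2}
There is an integer $\kappa\geq0$ such that for all large $n$
$$
\tfrac23s_{n+\kappa}\leq\lambda_n^+\leq s_n,
\qquad
s_n\leq-\lambda_n^-\leq2s_{n-\kappa}.
$$
\end{lemma}

\begin{lemma}\label{lma3}
Under the hypothesis of Theorem~{\rm\ref{th}(iii)},
$\rho_+=\rho_-=(\Cp\Omega)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th}]
Lemmas~\ref{lma1} and \ref{lma2}, with the monotonicity of $s_n$, give (i)
for $k=\kappa+1$. For a fixed integer $j$ we have
$(n!/\gamma_{n+j})^{1/n}\to b$, and so (i) implies the inequalities in (ii).
Since $y^{1+j/n}\to y$ uniformly on bounded subsets of $[0,\infty)$, the
sequence $M_{n+j}^{1/n}$ has upper limit $\rho_+$ and lower limit $\rho_-$.
This completes (ii). Part (iii) follows from (ii) and Lemma~\ref{lma3} by
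taking logarithms; here $\Cp\Omega>0$ because $\Omega$ contains a disc.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\protect\ref{lma1}}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $F^2$ be the Fock space of entire functions with
$\norm{f}_{F^2}^2=\int\abs{f}^2e^{-b\abs{z}^2}dm<\infty$.
By \eqref{ker}, the numbers $s_n$ are the minimax values of the ratio
\begin{equation}
\frac{\int\abs{f}^2e^{-2\Psi}v\,dm}{\int\abs{f}^2e^{-2\Psi}dm},
\qquad f\in F^2\setminus\{0\}.
\label{ratio}
\end{equation}
Deleting $\Psi_1$ changes this ratio by a factor between $e^{-2\omega}$ and
$e^{2\omega}$. We may therefore assume that $2\Psi=b\abs{z}^2$ and $\omega=0$.

\textbf{1. Upper bound for $s_{n+1}$.}
For every $q\in\P_n$, every entire function $g$ and every $a\in\C$,
\begin{equation}
\gamma_n\abs{g(a)}^2e^{-b\abs{a}^2}\leq\norm{qg}_{F^2}^2.
\label{A}
\end{equation}
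It suffices to check this for $a=0$, since replacing $q$ and $g$ by
$q(z+a)\in\P_n$ and $g(z+a)e^{-b\overline az-b\abs{a}^2/2}$ preserves
$\norm{qg}_{F^2}$. We use the reflection familiar from the proof of Jensen's
formula. If $q(z)=\prod_{j=1}^n(z-z_j)$, then on the circle $\abs{z}=r$ the
function $qg$ has the same modulus as the entire function
$g(z)\prod_{j=1}^n(r-\overline{z}_jz/r)$, whose value at the origin is
$r^ng(0)$. Hence the mean of $\abs{qg}^2$ over this circle is at least
$r^{2n}\abs{g(0)}^2$. Integration against $2\pi re^{-br^2}dr$ gives \eqref{A}.

The functions $f\in F^2$ of the form $f=p_ng$ with $g$ entire make up a
subspace of codimension $n$. For such $f$, \eqref{A} gives
$$
\abs{f(z)}^2e^{-b\abs{z}^2}\leq\gamma_n^{-1}\abs{p_n(z)}^2\norm{f}^2_{F^2},
\qquad z\in\C.
$$
Integrating against $v\,dm$, we see that the ratio \eqref{ratio} is at most
$\tau_n$ on this subspace. Thus $s_{n+1}\leq\tau_n$.

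\textbf{2. Lower bound for $s_{n+1}$.}
For each $n$ there is a point $a$ in the convex hull of $\supp v$ such that
all polynomials $q$ of degree at most $n$ satisfy
\begin{equation}
M_n\abs{q(z)}^2\leq(\abs{z-a}^2+d^2)^n\norm{q}_v^2,
\qquad z\in\C.
\label{B}
\end{equation}
This is trivial for $n=0$, so let $n\geq1$. Fix $z$, put
$u_j(\zeta)=(\zeta-z)p_j(\zeta)$, and let $\Gamma$ denote the Gram determinant
in $L^2(v\,dm)$. The polynomials $1,u_0,\dots,u_{n-1}$ are monic of degrees
$0,1,\dots,n$, so orthogonalisation turns them into $p_0,\dots,p_n$. Also,
$q-q(z)$ is a linear combination of $u_0,\dots,u_{n-1}$. These two facts and
Hadamard's inequality give
\begin{equation}
\begin{split}
\abs{q(z)}^2M_0\cdots M_n
&=\abs{q(z)}^2\,\Gamma(1,u_0,\dots,u_{n-1})
\\
&=\Gamma(q,u_0,\dots,u_{n-1})
\leq\norm{q}_v^2\prod_{j=0}^{n-1}\norm{u_j}_v^2.
\end{split}
\label{gram}
\end{equation}
Divide by $M_0\cdots M_{n-1}$ and apply the inequality between the geometric
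and arithmetic means to the numbers $\norm{u_j}_v^2/M_j$. The result is
$$
M_n\abs{q(z)}^2\leq\norm{q}_v^2
\Bigl(\int\abs{\zeta-z}^2d\nu(\zeta)\Bigr)^n,
\qquad
d\nu=\frac1n\sum_{j=0}^{n-1}\frac{\abs{p_j}^2}{M_j}\,v\,dm.
$$
Here $\nu$ is a probability measure on $\supp v$ which depends on neither $z$
nor $q$. Let $a$ be its centre of mass. Then $\abs{\zeta-a}\leq d$ on
$\supp v$, and
$\int\abs{\zeta-z}^2d\nu=\abs{z-a}^2+\int\abs{\zeta-a}^2d\nu$.
This proves \eqref{B}.

The functions $f(z)=q(z)e^{b\overline az-b\abs{a}^2/2}$ with $\deg q\leq n$
make up a subspace of $F^2$ of dimension $n+1$. They satisfy
$\abs{f}^2e^{-b\abs{z}^2}=\abs{q}^2e^{-b\abs{z-a}^2}$, so the numerator of
\eqref{ratio} is at least $e^{-bd^2}\norm{q}_v^2$. By \eqref{B}, the
denominator is at most
$$
\frac{\norm{q}_v^2}{M_n}\,\pi\int_0^\infty(t+d^2)^ne^{-bt}dt
\leq\frac{\norm{q}_v^2}{M_n}\,e^{bd^2}\gamma_n.
$$
Thus $s_{n+1}\geq e^{-2bd^2}\tau_n$.
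\qed

\begin{remark}
The equalities in \eqref{gram} are a variant of the known Heine type formula
for the Christoffel--Darboux kernel; see \cite{AV} for planar weights.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemmas~\protect\ref{lma2} and \protect\ref{lma3}}
\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Lemma~\ref{lma2}]
This is the usual Birman--Schwinger argument; compare
\cite[Proposition 4.1]{RW} and \cite[Proposition 3.1]{Raikov}.
Let $t\in(0,m)$ for the upper sign and $t\in(0,\infty)$ for the lower sign.
Since $v$ is form compact, the operators
$$
X_\pm(t)=\sqrt v\,(t\mp h^+)^{-1}\sqrt v=t^{-1}K\mp G(\pm t)
$$
are compact (closures are understood). Here
$$
K=\sqrt v\,P_0\sqrt v,
\qquad
G(\lambda)=\sqrt v\,(I-P_0)(h^+-\lambda)^{-1}\sqrt v,
$$
and the non-zero eigenvalues of $K$ are the $s_j$. The Birman--Schwinger
principle states that $u\mapsto\sqrt v\,u$ maps $\Ker(h^+\pm v\mp t)$
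bijectively onto $\Ker(X_\pm(t)-I)$.

Let $x_j^\pm(t)$ be the $j$th largest positive eigenvalue of $X_\pm(t)$, or
zero if there are fewer than $j$ of them. By \eqref{gap}, $x_j^\pm$ is
continuous and non-increasing in $t$, while $G(\lambda)$ is non-negative and
non-decreasing for $\lambda<m$. Let $l$ be the number of eigenvalues of
$G(m/2)$ greater than $1/2$. Weyl's inequalities give
\begin{align}
x_j^+(t)&\leq s_j/t,
&
x_j^-(t)&\geq s_j/t
&&\text{for all $t$},
\label{w1}
\\
x_j^+(t)&\geq s_{j+l}/t-\tfrac12,
&
x_{j+l}^-(t)&\leq s_j/t+\tfrac12
&&\text{for $t\leq m/2$}.
\label{w2}
\end{align}
All $s_j$ are positive by Lemma~\ref{lma1}, so $x_j^\pm(t)\to\infty$ as
$t\to0$.

The equation $x_j^\pm(t)=1$ has at most one root $t_j^\pm$, since the
eigenvalues of $h^+\pm v$ cannot fill an interval. Hence the root exists
exactly when $x_j^\pm$ takes a value less than $1$. For large $j$ we have
$x_j^\pm(m/2)<1$, so the root exists and is less than $m/2$. It follows that
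$t_j^+$ exists precisely for $j>N$, with some integer $N\geq0$. The root
$t_j^-$ exists for all $j$, because $\norm{X_-(t)}\to0$ as $t\to\infty$.
The roots are non-increasing in $j$, and so the Birman--Schwinger principle
yields
$$
\lambda_n^+=t^+_{n+N},\qquad -\lambda_n^-=t_n^-.
$$
Substituting these values of $t$ into \eqref{w1} and \eqref{w2}, we obtain the
lemma with $\kappa=N+l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma3}]
We use the standard passage from Markov's inequality to a Nikolskii type
inequality. As the boundary is Lipschitz, every point of $\Omega$ is the
vertex of a closed circular sector contained in $\Omega$, of fixed angle and
fixed radius $\delta$. Let $n\geq1$ and
$A=\max_\Omega\abs{p_n}=\abs{p_n(z_0)}$, $z_0\in\Omega$. Markov's inequality
says that $\max_J\abs{q'}\leq2n^2\delta^{-1}\max_J\abs{q}$ for a polynomial
$q$ of degree $n$ and a segment $J$ of length $\delta$. Therefore
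$\abs{p_n'}\leq2n^2A/\delta$ throughout $\Omega$. Consequently,
$\abs{p_n}\geq A/2$ on the part of the sector at $z_0$ where
$\abs{z-z_0}\leq\delta/(4n^2)$. The area of this part is a constant multiple
of $n^{-4}$. Since $A\geq T_n(\Omega)$ and $v\geq c$ on $\Omega$, we obtain
the first of the inequalities
$$
c'n^{-4}T_n(\Omega)^2\leq M_n\leq\norm{v}_{L^1}T_n(\Omega)^2,
$$
with $c'>0$ independent of $n$. The second one follows from the definition of
$M_n$. It remains to take $n$th roots and use \eqref{FS}.
\end{proof}

\end{document}
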